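\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\E{\mathbb{E}}
\def\sQ{\mathcal{Q}}
\def\sM{\mathcal{M}}
\def\sJ{\mathcal{J}}
\def\sF{\mathcal{F}}
\def\ep{\epsilon}
\def\lle{\preccurlyeq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing of periods of the $j$-function]{Non-vanishing of periods of the $j$-function along infinite geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke, Imamo\=glu, and T\'oth constructed mock modular forms
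\[
f_D=\sum_{d>0}a(d,D)q^d
\]
of weight $1/2$ whose coefficients are real quadratic analogues of traces of singular moduli. By work of Bruinier, Funke, and Imamo\=glu and of Andersen, the diagonal coefficient $a(D,D)$ is a sum of periods of the $j$-function along infinite geodesics. It plays the role of the central $L$-value of a quadratic twist of $j$. We prove that $a(D,D)$ is nonzero, and in fact positive, for a set of fundamental discriminants of density one, and we give an asymptotic formula for it on such a set. The main step is a first moment formula for $L(\frac12,f\otimes\chi_D)$, valid for almost all $D$, in families of cusp forms $f$ whose size is smaller than any power of $D$.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $d\equiv0,1\pmod4$, write $\sQ_d$ for the set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $d$. The roots of $Q$ are the endpoints of an oriented geodesic in $\H$, and $C_Q$ denotes its quotient by the stabilizer of $Q$ in $\Gamma=\mathrm{PSL}_2(\Z)$. This is a closed geodesic on the modular curve unless $d$ is a square. In that case it is infinite, and both of its ends go to the cusp.

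Zagier \cite{Z} showed that the traces of $j_1=j-744$ at imaginary quadratic points are the coefficients of modular forms $g_D$ of weight $3/2$. For each positive discriminant $D$, Duke, Imamo\=glu, and T\'oth \cite{DIT} constructed a mock modular form
\[
f_D(\tau)=\sum_{0<d\equiv0,1(4)}a(d,D)\,q^d
\]
of weight $1/2$ with shadow $2g_D$. If $D$ is fundamental and $dD$ is not a square, they proved that
\[
a(d,D)=\frac1{2\pi}\sum_{Q\in\Gamma\backslash\sQ_{dD}}\chi_D(Q)\int_{C_Q}j_1(\tau)\frac{d\tau}{Q(\tau,1)},
\]
where $\chi_D$ is the genus character. For square $dD$ these integrals diverge. Bruinier, Funke, and Imamo\=glu \cite{BFI} regularized them. Andersen \cite{A} showed that the formula remains true, with convergent integrals, if $j_1$ is replaced by
\[
j_{1,Q}(\tau)=j_1(\tau)-2\sum_{\alpha}\sinh(2\pi\im\gamma_\alpha\tau)\,e(-\re\gamma_\alpha\tau).
\]
Here $e(x)=e^{2\pi ix}$, the sum is over the two roots $\alpha$ of $Q$, and $\gamma_\alpha\in\Gamma$ sends $\alpha$ to $\infty$. In particular, for a fundamental discriminant $D>1$,
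\begin{equation}\label{eq:period}
a(D,D)=\frac1{2\pi}\sum_{a\bmod D}\Big(\frac Da\Big)\int_{C_{Q_a}}j_{1,Q_a}(\tau)\frac{d\tau}{Q_a(\tau,1)},\qquad Q_a=[a,D,0].
\end{equation}
The same sum of periods, formed with a cusp form, is a multiple of the central value of its $L$-function twisted by $\chi_D=(\frac D\cdot)$. Thus \eqref{eq:period} is a quadratic twist of what is called in \cite{BFI} the central $L$-value of $j$.

These formulas do not tell us how large the coefficients are, or whether they vanish. The untwisted traces $a(d,1)$ have a main term as $d\to\infty$ through fundamental discriminants, by work of Duke, Friedlander, and Iwaniec \cite{DFI} and of Masri \cite{Mas} (see \cite{Mat} for individual geodesics). A nontrivial character cancels that main term, and the results of Andersen and Duke \cite{AD} for twisted traces are upper bounds. We know of no earlier non-vanishing theorem for the family \eqref{eq:period}. Our main result is the following. ``Almost all'' refers to natural density among the positive fundamental discriminants.

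\begin{theorem}\label{thm:main}
For almost all fundamental discriminants $D>0$ we have
\[
a(D,D)>\frac{(\log D)^{3/4}}{\sqrt D}.
\]
In particular, almost all of the twisted periods \eqref{eq:period} are nonzero.
\end{theorem}

By contrast, $a(1,1)=-16.028\ldots$ is negative \cite{A}. The sign in Theorem \ref{thm:main} comes from a main term of a different kind. Define
\[
E(D):=\int_{-\infty}^\infty\bigg|\frac{L(\frac12+it,\chi_D)}{\zeta(1+2it)}\bigg|^2\frac{dt}{\frac14+t^2}.
\]
From now on, $D$ always denotes a fundamental discriminant greater than $1$.

\begin{theorem}\label{thm:asymp}
As $X\to\infty$ we have
\begin{equation}\label{eq:L1}
\sum_{X<D\le2X}\big|\sqrt D\,a(D,D)-E(D)\big|\ll X(\log X)^{2/3}.
\end{equation}
Furthermore, $E(D)>(\log D)^{0.76}$ for almost all $D$. Consequently $a(D,D)\sim E(D)/\sqrt D$ as $D\to\infty$ through a set of density one.
\end{theorem}

Theorem \ref{thm:main} follows at once. To explain Theorem \ref{thm:asymp}, let $f$ run over the Hecke cusp forms for $\Gamma$, both holomorphic and Maass. Let $\Lambda_f$ be the Laplace eigenvalue if $f$ is a Maass form, and let $\Lambda_f=\frac k2(1-\frac k2)$ if $f$ is holomorphic of weight $k$. We will see that
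\begin{equation}\label{eq:exact}
\sqrt D\,a(D,D)=E(D)+2\pi\lim_{Y\to\infty}\sum_{|\Lambda_f|\le Y^2}\frac{L(\frac12,f\otimes\chi_D)}{\Lambda_f\,L(1,\sym^2f)}.
\end{equation}
The Maass forms contribute with a positive sign and the holomorphic forms with a negative sign. Each of the two series diverges logarithmically. Since $E(D)$ is expected to be smaller than $\log D$ for most $D$, the two series must be shown to cancel long before $Y$ reaches a power of $D$. Let
\[
\sM^\pm(Y,D):=\sum_{0<\pm\Lambda_f\le Y^2}\frac{L(\frac12,f\otimes\chi_D)}{L(1,\sym^2f)}.
\]

\begin{theorem}\label{thm:moment}
Uniformly for $\exp((\log X)^{2/3})\le Y\le X$ we have
\[
\sum_{X<D\le2X}\Big|\sM^\pm(Y,D)-\frac{Y^2}{2\pi^2}\Big|^2\ll XY^{4-1/60}.
\]
\end{theorem}

Heath-Brown's quadratic large sieve \cite{HB} loses a factor $X^\ep$, so it can be used directly only when $Y$ is a power of $X$. For smaller $Y$ we adapt the recursive method which X.~Li \cite{Li2}, building on \cite{HB} and \cite{SY}, introduced for the second moment of the twists of one fixed cusp form. We apply it to an operator norm attached to a growing family of forms.

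\begin{remark}
We do not prove that $a(D,D)\neq0$ for every $D$, and our methods say nothing about the arithmetic nature of these numbers. The exponent $3/4$ in Theorem \ref{thm:main} is not optimal. Harper's work on random multiplicative functions \cite{Ha} suggests that $E(D)$ is typically of order $\log D/\sqrt{\log\log D}$.
\end{remark}

In Section \ref{sec:spectral} we collect estimates for cusp forms and express $a(D,D)$ in terms of central values. Section \ref{sec:sieve} contains the large sieve inequality. Theorem \ref{thm:moment} is proved in Section \ref{sec:moment}, and Theorem \ref{thm:asymp} in Section \ref{sec:proof}.

\section{Cusp forms and Kloosterman sums}\label{sec:spectral}

Let $\lambda_f(n)\in\R$ be the normalized Hecke eigenvalues of $f$, and put $\omega_f=1/L(1,\sym^2f)$. Let $\varepsilon_f$ be the parity of $f$ in the Maass case, and $i^k$ in the holomorphic case. This is the root number of $f\otimes\chi_D$, so only forms with $\varepsilon_f=1$ contribute to $\sM^\pm$. We have $|\Lambda_f|>1$, and there are $O(P^2)$ forms with $|\Lambda_f|\le P^2$.

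We need three standard estimates. First, by \cite{Kim}, \cite{HL}, and \cite{Li1},
\begin{equation}\label{eq:KS}
|\lambda_f(n)|\le \sigma_0(n)n^\theta\quad\text{with }\theta=\tfrac7{64},\qquad \omega_f^{\pm1}\ll|\Lambda_f|^\ep.
\end{equation}
Second, we have $\lambda_f(p)^4=2+3\lambda_f(p^2)+\lambda_f(p^4)$. So the automorphy of $\sym^2f$ and $\sym^4f$ (see \cite{Kim}) and the upper bounds of \cite{Li1} at the edge of the critical strip give
\begin{equation}\label{eq:fourth}
\exp\Big(\sum_p\frac{\lambda_f(p)^4}{p^{1+\delta}}\Big)\ll\delta^{-O(1)}|\Lambda_f|^\ep\qquad(0<\delta\le\tfrac12).
\end{equation}
Third, the spectral large sieve \cite[Theorem 2]{DI}, in dual form and combined with \eqref{eq:KS}, states that
\begin{equation}\label{eq:spectral-sieve}
\sum_{n\le N}\Big|\sum_{|\Lambda_f|\le P^2}c_f\lambda_f(n)\Big|^2\ll(NP)^\ep(N+P^2)\sum_f|c_f|^2.
\end{equation}
The next two lemmas are also of a standard kind.

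\begin{lemma}\label{lem:orth}
For $Y\ge2$ and $n\ge1$ we have
\[
\sum_{\substack{0<\pm\Lambda_f\le Y^2\\ \varepsilon_f=1}}\omega_f\lambda_f(n)=\delta_{n,1}\frac{Y^2}{4\pi^2}+O\big((Yn^\theta+n^{1/2})(nY)^\ep\big).
\]
\end{lemma}

\begin{proof}
For $4\mid k$, Petersson's formula shows that the forms of weight $k$ contribute
\[
\frac{k-1}{2\pi^2}\Big(\delta_{n,1}+2\pi\sum_{c\ge1}\frac{S(1,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt n}c\Big)\Big).
\]
Since $2(k-1)J_{k-1}(x)=x(J_{k-2}(x)+J_k(x))$, Bessel's integral shows that the sum of $(k-1)J_{k-1}(x)$ over the relevant $k$ is $O(x\log Y)$. By Weil's bound, the Kloosterman sums contribute $O(\sqrt n\log Y)$.

For Maass forms we add the Kuznetsov formulas of the two signs (see \cite[Chapter 16]{IK}). As test function we take the convolution of the indicator function of $[-Y,Y]$ with a Gaussian. The diagonal term is $\delta_{n,1}(Y^2/4\pi^2+O(1))$. The recurrence relations for $J_{2it}$ and $K_{2it}$ show that both Bessel transforms are again $O(x\log Y)$. The Eisenstein series contribute $O(Y(nY)^\ep)$. By \eqref{eq:KS} and Weyl's law, removing the smoothing costs $O(Yn^\theta(nY)^\ep)$.
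\end{proof}

\begin{lemma}\label{lem:first}
We have $L(\frac12,f\otimes\chi_D)\ge0$ and, with an absolute implied constant,
\[
\sum_{D\le X}\omega_fL(\tfrac12,f\otimes\chi_D)\ll X+|\Lambda_f|^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon_f=1$. Write $\tau=u+iv$ and $R=|\Lambda_f|^{1/2}$. Let $F$ be the form in the plus space on $\Gamma_0(4)$ which corresponds to $f$, normalized so that $|F|$ is invariant and has $L^2$-norm $1$. Each orbit has $O(1+1/y)$ points in the region $0\le u<1$, $v>y$. Hence
\begin{equation}\label{eq:parseval}
\int_y^\infty\!\!\int_0^1|F|^2\,\frac{du\,dv}{v^2}\ll1+\frac1y.
\end{equation}
Take $y=R/(100X)$. By Parseval's identity it suffices to show that, for $D\le X$, the $D$th Fourier term of $F$ contributes $\gg\omega_fL(\frac12,f\otimes\chi_D)/R$ to \eqref{eq:parseval}.

If $f$ has weight $k$, then $F=v^{\ell/2}\sum b(n)e(n\tau)$ with $\ell=(k+1)/2$. The contribution is $\gg|b(D)|^2(4\pi D)^{1-\ell}\Gamma(\ell-1)$. By the Kohnen--Zagier formula \cite{KZ} this is $\asymp\omega_fL(\frac12,f\otimes\chi_D)/k$.

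If $\Lambda_f=\frac14+4r^2$ with $r>0$, then $F=\sum b(n)W_{\sgn(n)/4,ir}(4\pi|n|v)e(nu)$. The formula of Baruch and Mao \cite{BM} (see also \cite[Section 5]{DIT2}) gives
\[
D|b(D)|^2\asymp r^{-1/2}e^{\pi r}\omega_fL(\tfrac12,f\otimes\chi_D).
\]
As a function of $\log x$, the function $\psi=x^{-1/2}W_{1/4,ir}(x)$ satisfies $\psi''+(r^2+x/4-x^2/4)\psi=0$. For $x\le r$ the coefficient is $\asymp r^2$ and has total variation $O(r^2)$. So $\psi$ oscillates there with amplitude comparable to its limiting amplitude $2|\Gamma(2ir)/\Gamma(\frac14+ir)|$ at $x=0$. It follows that
\[
\int_{r/2}^rW_{1/4,ir}(x)^2\,\frac{dx}{x^2}\gg r^{-1/2}e^{-\pi r},
\]
which gives the required contribution. The two formulas for $|b(D)|^2$ also give the nonnegativity.
\end{proof}

\begin{proposition}\label{prop:formula}
There are an even Schwartz function $\Phi$ with $\Phi(0)=1$, and functions $\Phi_T$ independent of $D$, such that for $T\ge\pi D$ we have
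\begin{equation}\label{eq:formula}
\sqrt D\,a(D,D)=\int_\R\Phi_T(\tfrac14+t^2)\bigg|\frac{L(\frac12+it,\chi_D)}{\zeta(1+2it)}\bigg|^2\frac{dt}{\frac14+t^2}+2\pi\sum_{\varepsilon_f=1}\frac{\Phi_T(\Lambda_f)}{\Lambda_f}\,\omega_fL(\tfrac12,f\otimes\chi_D).
\end{equation}
At every point $\Lambda$ which occurs here,
\begin{equation}\label{eq:Phi}
\Phi_T(\Lambda)=\Phi(\Lambda/T)+O\big(T^{-1/4}(1+|\Lambda|/T)^{-3}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $K^+(d,D;4c)$ be the modified Kloosterman sum of \cite[Section 3]{A}, and put
\[
\mathcal K(\varphi):=2^{-3/2}\pi\sum_{c\ge1}\frac{K^+(D,D;4c)}c\,\varphi\Big(\frac{\pi D}c\Big).
\]
Since $D$ is not a square, the subtracted term in \cite[(3.2)]{A} tends to zero by \cite[Lemma 4]{DIT}. Thus \cite[(3.2) and (3.3)]{A} give
\begin{equation}\label{eq:limit}
\sqrt D\,a(D,D)=\lim_{\rho\to\frac12^+}\mathcal K(J_\rho).
\end{equation}

For $\Lambda=\frac14-\nu^2$ define
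\[
\sJ_\Lambda(x):=\frac{\cos(\frac\pi4-\frac{\pi\nu}2)J_{-\nu}(x)-\cos(\frac\pi4+\frac{\pi\nu}2)J_\nu(x)}{\sin\pi\nu},\qquad \widehat\varphi(\Lambda):=\int_0^\infty\varphi(x)\sJ_\Lambda(x)\frac{dx}x.
\]
We use the Kuznetsov formula for the plus space, due to Andersen and Duke \cite{AD}. After inserting the formulas of \cite{KZ} and \cite{BM,DIT2} for the $D$th coefficients, it states that for $\varphi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:kuz}
\mathcal K(\varphi)=\frac\pi2\int_\R\widehat\varphi(\tfrac14+t^2)\bigg|\frac{L(\frac12+it,\chi_D)}{\zeta(1+2it)}\bigg|^2dt+\pi^2\sum_{\varepsilon_f=1}\widehat\varphi(\Lambda_f)\,\omega_fL(\tfrac12,f\otimes\chi_D).
\end{equation}
The theta function does not appear, because its $D$th coefficient is zero.

For a holomorphic form of weight $k\equiv0\pmod 4$ we have $\sJ_\Lambda=(-1)^{k/4}J_{(k-1)/2}$. For $\Lambda=\frac14+t^2$ we have $\sJ_\Lambda(x)=\frac2\pi\int_0^\infty\cos(x\cosh u-\frac\pi4)\cos(tu)\,du$. In both cases $\sJ_\Lambda(x)\ll\log(2+|\Lambda|/x)$, and $y(x)=\sqrt{\pi x/2}\,\sJ_\Lambda(x)$ is the solution of
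\begin{equation}\label{eq:ode}
y''+(1+\Lambda x^{-2})\,y=0
\end{equation}
for which $y(x)-\cos x\to0$ as $x\to\infty$.

Fix a smooth function $W$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Since $T\ge\pi D$, we may replace $J_\rho$ in \eqref{eq:limit} by $\varphi_\rho(x)=J_\rho(x)W(x/T)$. Split $\varphi_\rho$ into smooth dyadic pieces. Integrating by parts with \eqref{eq:ode}, we find that the piece at $x\asymp\xi\le1$ has transform $O(\xi^{1/3}(1+|\Lambda|)^{-3})$, uniformly for $\frac12\le\rho\le1$. So by the convexity bound the right side of \eqref{eq:kuz} may be summed over the pieces, and the result is continuous in $\rho$. The left side converges absolutely for $\rho>\frac12$. Therefore $\sqrt D\,a(D,D)$ equals the right side of \eqref{eq:kuz} with $\varphi=\varphi_{1/2}$.

Let $g(x)=W(x/T)\sin x$. Then $\widehat\varphi_{1/2}(\Lambda)=\frac2\pi\int_0^\infty gy\,x^{-2}dx$. By \eqref{eq:ode} this equals $2\Phi_T(\Lambda)/\pi\Lambda$, where
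\[
\Phi_T(\Lambda):=-\int_0^\infty(g''+g)\,y\,dx=-\int_T^{2T}\Big(\frac{2W'(x/T)}T\cos x+\frac{W''(x/T)}{T^2}\sin x\Big)y(x)\,dx.
\]
This proves \eqref{eq:formula}.

It remains to prove \eqref{eq:Phi}. Put $\beta=1+\Lambda x^{-2}$. If $\Lambda>0$ then $y^2+(y')^2/\beta$ increases to $1$, and if $\Lambda<0$ then $\beta y^2+(y')^2$ increases to $1$. Hence $y\ll1$ when $x^2\ge-2\Lambda$. Otherwise $y\ll\sqrt x\ll|\Lambda|^{1/4}$. The operator $h\mapsto x^2(h''+h)$ preserves the shape of the bracket in the last integral and multiplies its size by $O(T)$. So repeated integration by parts gives $\Phi_T(\Lambda)\ll_A(1+|\Lambda|/T)^{-A}$ for every $A$.

Now suppose that $|\Lambda|\le T^{5/4}$. The function $\cos(x-\Lambda/2x)$ satisfies \eqref{eq:ode} up to $O(\Lambda^2x^{-4}+|\Lambda|x^{-3})$. By variation of parameters it differs from $y$ by $O(T^{-1/2})$ for $x\ge T$. Therefore
\[
\Phi_T(\Lambda)=\Phi(\Lambda/T)+O(T^{-1/2}),\qquad\Phi(v):=-\int_1^2W'(x)\cos\Big(\frac v{2x}\Big)dx.
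\]
Combining the two estimates for $\Phi_T$, we obtain \eqref{eq:Phi}.
\end{proof}

\section{A large sieve inequality}\label{sec:sieve}

In this section and the next, $X$ is large and
\[
\exp((\log X)^{2/3})\le P\le X,\qquad 1\le M\le2X,\qquad\delta=\frac1{\log X},\qquad\sigma=\frac12+\delta.
\]
We write $A\lle B$ if $A\ll_\ep P^\ep B$ for every $\ep>0$. Any fixed power of $\log X$ is $\lle1$, but a factor $X^\ep$ is not allowed. A quantity is \emph{negligible} if it is $O(X^{-100})$.

Let $\sF$ be the set of $f$ with $|\Lambda_f|\le P^2$, and let $d$ run over the fundamental discriminants of both signs, including $1$. For an array $B=(B_f(d))$, let $\|B\|_M$ be the least number such that
\[
\sum_{|d|\le M}\Big|\sum_{f\in\sF}c_fB_f(d)\Big|^2\le\|B\|_M^2\,\|c\|^2,\qquad \|c\|^2=\sum_f|c_f|^2,
\]
for all complex vectors $c$. Multiplying $B_f(d)$ by a function of $f$ alone, or of $d$ alone, multiplies this norm by at most the supremum of its absolute value. Our aim is to bound
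\[
\Delta(U):=\sup_{1\le M\le2X}\ \sup_{|t|\le U}\ \frac1M\big\|L(\sigma+it,f\otimes\chi_d)\big\|_M^2.
\]
Throughout, $U\le(\log X)^6$.

Let $\gamma_f$ be the gamma factor of $f\otimes\chi_d$. Like the root number, it depends on $d$ only through $\sgn d$. The approximate functional equation \cite[Theorem 5.3]{IK} reads
\begin{equation}\label{eq:afe}
L(s,f\otimes\chi_d)=I(s)\pm|d|^{1-2s}\frac{\gamma_f(1-s)}{\gamma_f(s)}I(1-s),
\end{equation}
where the sign is the root number and
\[
I(s)=\sum_{n\ge1}\frac{\lambda_f(n)\chi_d(n)}{n^s}\cdot\frac1{2\pi i}\int_{(2)}\frac{\gamma_f(s+w)}{\gamma_f(s)}\Big(\frac{|d|}n\Big)^we^{w^2}\frac{dw}w.
\]
Suppose that $|\re s-\frac12|\le\delta$ and $|\im s|\le U$. For $\re w\ge0$, Stirling's formula bounds the ratio of gamma factors by $(P+|w|)^{\re w}e^{O(1+|w|)}$. Taking $\re w=\frac1{40}\log P$, we see that the terms with $n>MP^{11/10}$ contribute at most $X^{O(1)}\exp(-\frac1{1000}\log^2P)$, which is negligible.

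Fix a smooth function $G\geq 0$, supported in $[\frac12,2]$, such that $\sum_{j\ge0}G(x/2^j)=1$ for $x\ge1$. We may choose it so that its Mellin transform satisfies $\widetilde G(u)\ll\exp(-|\im u|^{1/2})$ in vertical strips. Mellin integrals against $\widetilde G$ can then be truncated at height $\log^3X$ with negligible error. For
\begin{equation}\label{eq:range}
\tfrac12\le N\le2MP^{11/10},\qquad|\re z|\le3\delta,
\end{equation}
define
\[
A_f(d)=A_f(d;N,z):=\sum_{n\ge1}\frac{\lambda_f(n)}{n^{1/2+z}}\Big(\frac dn\Big)G\Big(\frac nN\Big).
\]
We insert the partition of unity in \eqref{eq:afe}, move the integrals to $\re w=2\delta$, and truncate them at height $\log X$. This gives
\begin{equation}\label{eq:pieces}
\Delta(U)\lle1+\sup\frac1M\|A\|_M^2,
\end{equation}
where the supremum is over all $M$ and all $N,z$ as in \eqref{eq:range} with $|\im z|\le U+\log X$.

We first treat short sums. Write $n=n_0u$, where $n_0$ is squarefree, $u$ is squarefull, and $(n_0,u)=1$. For $H\ge1$, let $A^{\ge H}$ be the part of $A$ with $n_0\ge H$.

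\begin{lemma}\label{lem:short}
Fix $C>0$, and suppose that \eqref{eq:range} holds with $N\le P^C$. Then
\[
\|A^{\ge H}\|_M^2\lle MP^2H^{-1}+MP^{11/10}+P^2.
\]
In particular $\|A\|_M^2\lle MP^2$. The same bounds hold if $n$ is restricted to be odd.
\end{lemma}

\begin{proof}
If $N_0\ll P^C$ and $b$ is supported on squarefree integers, then
\[
\sum_{|d|\le M}\Big|\sum_{n_0\le N_0}b(n_0)\chi_d(n_0)\Big|^2\lle(M+N_0)\sum_{n_0}|b(n_0)|^2.
\]
For $M\le N_0^3$ this is Heath-Brown's inequality \cite{HB}, because then $(MN_0)^\ep\lle1$. For $M>N_0^3$ it follows by extending the sum to all $d\equiv0,1\pmod4$, opening the square, and using periodicity.

Fix $u$ and a dyadic range $n_0\asymp N_0$, where $H\ll N_0\ll N$. By this inequality and \eqref{eq:spectral-sieve}, the corresponding part of $\sum_fc_fA_f(d)$ has squared $\ell^2$-norm
\[
\lle(M+N_0)\Big(1+\frac{P^2}{N_0}\Big)\frac1u\sum_f|c_f\lambda_f(u)|^2.
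\]
By \eqref{eq:KS} and \eqref{eq:fourth},
\[
\sum_{u\le2N}\frac{\lambda_f(u)^2}{\sqrt u}\le\prod_{p\le2N}\Big(1+O\Big(\frac{1+\lambda_f(p)^4}p\Big)\Big)\lle1.
\]
Since $\sum_{u\le 2N}u^{-1/2}\lle1$ as well, the Cauchy--Schwarz inequality gives
\[
\sum_{u\le 2N}u^{-1/2}\Big(\sum_f|c_f\lambda_f(u)|^2\Big)^{1/2}\lle\|c\|.
\]
The lemma now follows from the triangle inequality.
\end{proof}

For long sums we follow the strategy of \cite{Li2}. We lengthen the sum over $d$ by passing to the integers $dp^2$, and then apply Poisson summation.

\begin{lemma}\label{lem:long}
There is an absolute constant $C\geq 3$ such that, if \eqref{eq:range} holds with $N>P^C$ and $|\im z|\le U$, then
\[
\|A\|_M^2\lle M\big(P^{3/2}+P^{-2/5}\Delta(U+2\log^3X)\big).
\]
\end{lemma}

\begin{proof}
Write $\Delta'=\Delta(U+2\log^3X)$, and let $A'$ be the sum $A$ restricted to odd $n$. We have
\[
A_f(d;N,z)=\sum_{j\ge0}\lambda_f(2^j)\chi_d(2^j)2^{-j(1/2+z)}A'_f(d;N/2^j,z).
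\]
If $N/2^j\le P^{C-2}$ then $2^j>P^2$. By \eqref{eq:KS} and Lemma \ref{lem:short}, these terms together have squared norm $\lle MP$. So it suffices to prove the lemma for $A'$, assuming that $N>P^{C-2}$.

Let $p$ be a prime with $P^{3/2}<p\le2P^{3/2}$. Then $A'_f(dp^2)$ is the part of $A'_f(d)$ with $p\nmid n$. Writing $L_p(s)$ for the Euler factors of $L(s,f\otimes\chi_d)$, we have
\[
A'_f(d)-A'_f(dp^2)=\frac1{2\pi i}\int_{(\sigma)}L(s,f\otimes\chi_d)\frac{1-L_p(s)^{-1}}{L_2(s)}\,\widetilde G(s-\tfrac12-z)N^{s-1/2-z}\,ds.
\]
This array has squared norm $\lle1+p^{2\theta-1}M\Delta'\ll1+P^{-1}M\Delta'$. The integers $dp^2$ are distinct, and their absolute values are at most $R:=4MP^3$. Averaging over $p$, we obtain for $\|c\|=1$
\begin{equation}\label{eq:inflate}
\sum_{|d|\le M}\Big|\sum_fc_fA'_f(d)\Big|^2\lle1+P^{-1}M\Delta'+P^{-3/2}S,\qquad S:=\sum_{m\in\Z}e^{-\pi m^2/R^2}\Big|\sum_fc_fA'_f(m)\Big|^2.
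\end{equation}
We will show that
\begin{equation}\label{eq:S}
S\lle R+N\Delta'.
\end{equation}
Since $N\le2MP^{11/10}$, this proves the lemma.

Open the square in $S$. For odd $n=n_1n_2$, Poisson summation gives
\[
\sum_{m\in\Z}\Big(\frac mn\Big)e^{-\pi m^2/R^2}=\frac Rn\sum_{k\in\Z}\tau_k(n)e^{-\pi(kR/n)^2}.
\]
Here $\tau_k(n)$ is the Gauss sum, normalized as in \cite[Lemma 2.3]{So} so that it is multiplicative in $n$. If $p^a\|k$ (with $a=\infty$ for $k=0$), then
\begin{equation}\label{eq:gauss}
\tau_k(p^b)=\begin{cases}\phi(p^b)&\text{if $b\le a$ is even},\\ -p^a&\text{if $b=a+1$ is even},\\ \big(\frac{k/p^a}p\big)p^{a+1/2}&\text{if $b=a+1$ is odd},\\0&\text{otherwise}.\end{cases}
\end{equation}

\emph{The term $k=0$.} Only square values of $n_1n_2$ occur. For $f,g\in\sF$, the relevant Dirichlet series is
\[
\sum_{\substack{n_1n_2\text{ odd}\\ n_1n_2=\square}}\frac{\lambda_f(n_1)\lambda_g(n_2)}{n_1^{s_1}n_2^{s_2}}\frac{\phi(n_1n_2)}{n_1n_2}=L(s_1+s_2,f\times g)L(2s_1,\sym^2f)L(2s_2,\sym^2g)\,\Pi(s_1,s_2).
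\]
By \eqref{eq:KS}, the Euler product $\Pi$ is holomorphic and uniformly bounded for $\re s_1,\re s_2\ge\frac9{20}$. We apply Mellin inversion to $G(n_1/N)G(n_2/N)$. If $f=g$ we integrate on $\re s_i=\sigma$, where the series is $\lle1$ by \eqref{eq:fourth}. If $f\neq g$ then the three $L$-functions are entire. Moving to $\re s_i=\frac9{20}$, we get $O(N^{-1/10}P^{O(1)})$. Hence the term $k=0$ contributes $\lle R$ to $S$, provided that $C$ is large enough.

\emph{The terms $k\neq0$.} Those with $|k|>K:=4N^2R^{-1}\log X$ are negligible. Note that $4K\le M$ by \eqref{eq:range}. In the remaining terms we apply Mellin inversion to both copies of $G$, and write
\[
e^{-\pi y^2}=\frac1{4\pi i}\int_{(\delta)}\pi^{-w/2}\Gamma(\tfrac w2)\,y^{-w}\,dw.
\]
This leads to the series
\[
Z_k(s_1,s_2;f,g):=\sum_{n_1,n_2\text{ odd}}\frac{\lambda_f(n_1)\lambda_g(n_2)}{n_1^{s_1}n_2^{s_2}}\frac{\tau_k(n_1n_2)}{\sqrt{n_1n_2}}.
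\]
Write $4k=dm^2$ with $d$ fundamental and $m\ge1$, and define $\Theta$ by
\[
Z_k(s_1,s_2;f,g)=L(s_1,f\otimes\chi_d)\,L(s_2,g\otimes\chi_d)\,\Theta.
\]
The computation below shows that the Euler product $\Theta=\prod_p\Theta_p$ converges absolutely for $\re s_i>\frac12$. We may therefore move to $\re s_i=\sigma$, where the powers of $N$ have total size $\asymp N^{-1}$. Up to a negligible error, the terms $k\neq0$ contribute
\begin{equation}\label{eq:dual}
\lle\frac RN\sup_{s_1,s_2}\ \sum_{0<|k|\le K}\Big|\sum_{f,g}c_f\overline{c_g}\,Z_k(s_1,s_2;f,g)\Big|,
\end{equation}
where $\re s_i=\sigma$ and $|\im s_i|\le U+2\log^3X$.

We claim that, for fixed $s_1$, $s_2$, and $m$, there is an expansion
\begin{equation}\label{eq:separate}
\Theta=\sum_\iota\alpha_\iota(f)\beta_\iota(g)\psi_\iota(d),\qquad|\psi_\iota|\le1,\qquad\sum_\iota|\alpha_\iota(f)|^2+\sum_\iota|\beta_\iota(g)|^2\lle m^{1/2},
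\end{equation}
with the last bound uniform in $f$ and $g$. Put $x=p^{-s_1}$, $y=p^{-s_2}$, and $\chi=\chi_d(p)$. For $p\nmid2m$, equation \eqref{eq:gauss} gives
\[
\Theta_p=\begin{cases}\big(1+\chi\lambda_f(p)x+\chi\lambda_g(p)y\big)\big(1-\chi\lambda_f(p)x+x^2\big)\big(1-\chi\lambda_g(p)y+y^2\big)&\text{if }p\nmid d,\\ 1-\lambda_f(p^2)x^2-\lambda_f(p)\lambda_g(p)xy-\lambda_g(p^2)y^2&\text{if }p\mid d.\end{cases}
\]
So $\Theta_p-1$ is a sum of boundedly many terms $\lambda_f(p)^a\lambda_g(p)^bx^iy^j\psi(d)$, where $a\le i$, $b\le j$, $i+j\ge2$, and $|\psi|\le1$. If $i+j=2$, we take $\alpha=\lambda_f(p)^ap^{-\sigma}$ and $\beta=\lambda_g(p)^bp^{-\sigma}$, and absorb the phase into $\psi$. If $i+j\ge3$, then by \eqref{eq:KS} we can split the term so that $|\alpha|^2,|\beta|^2\ll p^{3\theta-3/2}$. We multiply out the product over $p\nmid2m$. In the resulting expansion the sum of $|\alpha_\iota(f)|^2$ is at most
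\[
\prod_p\Big(1+O\Big(\frac{1+\lambda_f(p)^4}{p^{1+2\delta}}+p^{3\theta-3/2}\Big)\Big)\lle1
\]
by \eqref{eq:fourth}, and likewise for $\beta_\iota(g)$.

Now let $p\mid2m$ and $p^v\|m$. By \eqref{eq:gauss}, $\Theta_p$ is a finite sum of products of a function of $f$, a function of $g$, and a function of $d$. By \eqref{eq:KS}, the suprema of these products add up to $O((v+1)^{O(1)}p^{2\theta v})$. The product of these bounds over $p\mid2m$ is $O(m^{1/2})$. This proves \eqref{eq:separate}.

By \eqref{eq:separate}, the Cauchy--Schwarz inequality, and the definition of $\Delta'$, the sum over $k$ in \eqref{eq:dual} is at most
\[
\sum_{m\ge1}\frac{4K}{m^2}\Delta'\sum_\iota\|c\,\alpha_\iota\|\,\|c\,\beta_\iota\|\lle K\Delta'\sum_{m\ge1}m^{-3/2}.
\]
Since $RK/N\lle N$, we obtain \eqref{eq:S}.
\end{proof}

\begin{proposition}\label{prop:sieve}
We have $\Delta((\log X)^5)\lle P^2$. With $C$ as in Lemma \ref{lem:long}, if \eqref{eq:range} holds with $N>P^C$ and $|\im z|\le\log X$, then $\|A\|_M^2\lle MP^{8/5}$.
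\end{proposition}

\begin{proof}
By \eqref{eq:pieces} and Lemmas \ref{lem:short} and \ref{lem:long}, for large $X$ we have
\[
\Delta(U)\le O_\ep(P^{2+\ep})+P^{-1/3}\Delta(U+3\log^3X).
\]
Starting from $U=(\log X)^5$, we iterate this $\lceil\log X\rceil$ times. The last term is then negligible, because $\Delta\ll X^{O(1)}$ by the convexity bound. This proves the first claim. The second follows from the first and Lemma \ref{lem:long}.
\end{proof}

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

We use the notation of Section \ref{sec:sieve} with $P=Y$ and $M=2X$. Let $\sF^\pm$ be the set of $f\in\sF$ with $\varepsilon_f=1$ and $\pm\Lambda_f>0$. For these forms \eqref{eq:afe} gives $L(\frac12,f\otimes\chi_D)=2I(\frac12)$.

Moving the integral to $\re w=-\frac14$, we see that the term $n=1$ of $I(\frac12)$ equals $1+O(X^{-1/4})$. By Lemma \ref{lem:orth} it contributes $P^2/2\pi^2+O(P^{7/4})$ to $\sM^\pm(P,D)$.

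Up to a negligible error, the other terms contribute
\[
\sum_{N}\frac1{\pi i}\int_{2\delta-i\log X}^{2\delta+i\log X}D^w\sum_{f\in\sF^\pm}c_f\,A_f(D;N,w)\,\frac{dw}w,\qquad c_f=\omega_f\frac{\gamma_f(\frac12+w)}{\gamma_f(\frac12)}e^{w^2},
\]
where $N$ runs over the powers of $2$ with $2\le N\le2MP^{11/10}$. Note that $c_f\lle1$, so $\|c\|^2\lle P^2$. It suffices to prove, for each $N$ and $w$, that
\begin{equation}\label{eq:toshow}
\sum_{X<D\le2X}\Big|\sum_{f\in\sF^\pm}c_fA_f(D)\Big|^2\lle XP^{4-1/50}.
\end{equation}

If $N>P^C$, then \eqref{eq:toshow} follows from Proposition \ref{prop:sieve}. Suppose that $N\le P^C$, and let $H=P^{1/50}$. By Lemma \ref{lem:short}, the part $A^{\ge H}$ satisfies \eqref{eq:toshow}. We bound the remaining part $A^{<H}$ for each $D$ separately.

First let $N\le P^3$. By Stirling's formula, $c_f/\omega_f$ has total variation $\lle1$ as a function of the spectral parameter. Every $n$ which occurs satisfies $1<n\le2P^3$. So Lemma \ref{lem:orth} and partial summation give $\sum_fc_f\lambda_f(n)\lle P^{3/2}$. Hence
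\[
\sum_fc_fA^{<H}_f(D)\lle P^{3/2}\sum_{n_0<H}\ \sum_{u\le2N}(n_0u)^{-1/2}\lle P^{3/2}H^{1/2}.
\]

Now let $N>P^3$. For $\re s\ge\frac9{20}$, the series over squarefull $u$ has the continuation
\[
\sum_{(u,n_0)=1}\frac{\lambda_f(u)\chi_D(u)}{u^s}=L(2s,\sym^2f)\prod_p\big(1+O(p^{3\theta-27/20})\big)\prod_{p\mid n_0D}\big(1+O(p^{2\theta-9/10})\big).
\]
The first product converges absolutely. The second is $\exp(O((\log X)^{1/3}))\lle1$. On $\re s=\frac9{20}$ the convexity bound gives $L(2s,\sym^2f)\lle P^{1/10}|s|$. Using Mellin inversion on this line, we obtain $A^{<H}_f(D)\lle HN^{-1/20}P^{1/10}\le P^{-3/100}$. Hence
\[
\sum_fc_fA_f^{<H}(D)\lle P^{2-3/100}.
\]
In both cases $A^{<H}$ satisfies \eqref{eq:toshow}. \qed

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:proof}

We first prove \eqref{eq:L1}, using Proposition \ref{prop:formula} with $T=8X$. All means are taken over $X<D\le2X$.

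By \eqref{eq:Phi} we have $\Phi_T(\frac14+t^2)-1\ll\min(1,X^{-1/4}+t^2/X)$. By \cite[Theorem 2]{HB}, the mean of $|L(\frac12+it,\chi_D)|^2$ is $O(X^\ep(1+|t|)^{1/2+\ep})$. Since $1/\zeta(1+2it)\ll\log(2+|t|)$, the integral in \eqref{eq:formula} differs from $E(D)$ by a quantity whose absolute value has mean $O(X^{-1/4+\ep})$.

In the sum over $f$ we replace $\Phi_T(\Lambda_f)$ by $\Phi(\Lambda_f/T)$. By \eqref{eq:Phi} and Lemma \ref{lem:first}, the absolute error has mean $O(X^{-1/4}\log X)$. Since $\Phi$ is even, partial summation gives
\[
\sum_f\frac{\Phi(\Lambda_f/T)}{\Lambda_f}\,\omega_fL(\tfrac12,f\otimes\chi_D)\ll\int_1^\infty\frac{|\sM^+(Y,D)-\sM^-(Y,D)|}{Y^3(1+Y^2/X)^2}\,dY.
\]
Let $Y_0=\exp((\log X)^{2/3})$. By Theorem \ref{thm:moment}, the numerator has mean $O(Y^{2-1/120})$ for $Y_0\le Y\le X$. By Lemma \ref{lem:first}, it has mean $O(Y^2(1+Y/X))$ for all $Y$. So the integral has mean $O(\log Y_0)$, and \eqref{eq:L1} follows.

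\begin{remark}
For fixed $D$, equation \eqref{eq:afe}, Lemma \ref{lem:orth}, and partial summation give $\sM^\pm(Y,D)=Y^2/2\pi^2+O_D(Y^{7/4})$. Letting $T\to\infty$ in \eqref{eq:formula}, we obtain the identity \eqref{eq:exact}.
\end{remark}

It remains to bound $E(D)$ from below. As in \cite{Ha}, we use Plancherel's theorem to pass between partial sums and Euler products. We then use the classical second moment argument for multiplicative chaos \cite{Kah}.

\begin{proposition}\label{prop:E}
For almost all $D$ we have $E(D)>(\log D)^{0.76}$.
\end{proposition}

\begin{proof}
Fix $\eta>0$, and let $z\ge3$ be a large constant depending on $\eta$. We have
\[
\frac{L(s,\chi_D)}{\zeta(2s)}=\prod_p\ell_p(s),\qquad\ell_p(s)=1+\chi_D(p)p^{-s}-(1-\chi_D(p)^2)p^{-2s}.
\]
Write
\[
F(s)=\prod_{p>z}\ell_p(s)=\sum_n\frac{g(n)}{n^s},\qquad\prod_{p>z}\ell_p(s)^{1/3}=\sum_n\frac{h(n)}{n^s},\qquad \Sigma(x)=\sum_{n\le x}g(n).
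\]
The functions $g$ and $h$ are multiplicative and bounded by $1$. The function $F(s)/s$ is holomorphic and $O_{D,z}(|s|^{-2/3})$ in $\re s\ge\frac12$. Also $|\ell_p(s)|\ge1-p^{-1/2}$ there. So Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_1^\infty\Sigma(x)^2\,\frac{dx}{x^2}\ll_zE(D).
\end{equation}

Let $Z=X^{1/100}$ and $\kappa=(\log X)^{-0.99}$. For $s=\frac12+\kappa+it$, put
\[
A(t)=\sum_{n\le Z}\Big(1-\frac nZ\Big)\frac{g(n)}{n^s},\qquad B(t)=\sum_{n\le Z}\frac{h(n)}{n^s},\qquad S_j=\int_1^2|B(t)|^{2j}\,dt.
\]
The summatory function of the coefficients of $A$ is
\[
\max(0,1-x/Z)\,\Sigma(x)+\frac1Z\int_1^{\min(x,Z)}\Sigma(u)\,du.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:planch} remains true with this function in place of $\Sigma$. Another application of Plancherel's theorem gives
\begin{equation}\label{eq:AE}
\int_1^2|A(t)|^2\,dt\ll_zE(D).
\end{equation}

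We compare with the random model in which the values $\chi_D(p)$ are independent, are equal to $0$ with probability $1/(p+1)$, and are equal to $\pm1$ with equal probabilities. Let $n$ be odd, and consider a function of $(\chi_D(p))_{p\mid n}$ which is bounded by $1$. Counting fundamental discriminants in residue classes, we see that its mean over $X<D\le2X$ equals its expectation up to $O(n^2X^{-1/2})$. So any monomial of degree at most $8$ in values of $A$, $B$, and their conjugates has mean equal to its expectation, up to $O(X^{-1/10})$.

In the model we have $\E\,h(p)=0$, and therefore
\[
\sum_{n_1,\dots,n_8}\frac{|\E\,h(n_1)\cdots h(n_8)|}{(n_1\cdots n_8)^{(1+\kappa)/2}}=\prod_{p>z}\big(1+O(p^{-1-\kappa})\big)\ll\kappa^{-O(1)}.
\]
The same holds for $g$. Thus the full Dirichlet series converge in $L^8$ to the random Euler products $F(s)$ and $F(s)^{1/3}$. Since $\min(1,n/Z)\le(n/Z)^{\kappa/2}$, we get
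\begin{equation}\label{eq:tail}
\|A(t)-F(s)\|_8+\|B(t)-F(s)^{1/3}\|_8\ll Z^{-\kappa/2}\kappa^{-O(1)}.
\end{equation}
This is smaller than any power of $1/\log X$.

Let $t,t'\in[1,2]$, let $s'=\frac12+\kappa+it'$, and write $c_p(u)=\cos(u\log p)$. For $0\le\alpha,\beta\le1$, Taylor expansion gives
\[
\log\E\,|\ell_p(s)|^{2\alpha}|\ell_p(s')|^{2\beta}=\frac{2(\alpha c_p(t)+\beta c_p(t'))^2-\alpha c_p(2t)-\beta c_p(2t')}{p^{1+2\kappa}}+O(p^{-3/2}).
\]
Let $\Xi(u)=\sum_{p>z}c_p(u)p^{-1-2\kappa}$. By the prime number theorem we have, uniformly in $\kappa$ and for $0<|u|\le4$,
\[
\Xi(u)\ll\frac1{|u|\log z},\qquad\Xi(u)\le\log\frac1{|u|}+O(1).
\]
It follows that $\E|F(s)|^{2\alpha}\asymp_z\kappa^{-\alpha^2}$, and that
\[
\frac{\E\,|F(s)|^{4/3}|F(s')|^{4/3}}{\E|F(s)|^{4/3}\ \E|F(s')|^{4/3}}=\exp\Big(\tfrac89\,\Xi(t-t')+\tfrac89\,\Xi(t+t')+O(z^{-1/2})\Big).
\]
This ratio is $O(|t-t'|^{-8/9})$, which is integrable. For $t\neq t'$ it tends to $1$ as $z\to\infty$, uniformly in $\kappa$. Hence for large $z$ the variance of $\int_1^2|F(s)|^{4/3}dt$ is at most $\eta$ times the square of its expectation.

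We return to the discriminants, using \eqref{eq:tail} and the comparison of moments. The mean of $S_1$ is $\ll_z\kappa^{-1/9}$. The mean $m$ of $S_2$ is $\gg_z\kappa^{-4/9}$, and the variance of $S_2$ is at most $2\eta m^2$ for large $X$. The mean of $\int_1^2|A-B^3|^2dt$ tends to $0$. So, apart from a proportion $O(\eta)$ of the $D\in(X,2X]$, we have
\[
S_1\ll_\eta\kappa^{-1/9},\qquad S_2\gg_\eta\kappa^{-4/9},\qquad\int_1^2|A-B^3|^2\,dt\le1.
\]
For these $D$ the Cauchy--Schwarz inequality gives $S_3\ge S_2^2/S_1\gg_\eta\kappa^{-7/9}=(\log X)^{0.77}$. By \eqref{eq:AE} we conclude that $E(D)\gg_\eta(\log X)^{0.77}$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

By \eqref{eq:L1} and Markov's inequality, $|\sqrt D\,a(D,D)-E(D)|\le(\log D)^{0.7}$ for almost all $D$. Together with Proposition \ref{prop:E}, this completes the proofs of Theorems \ref{thm:asymp} and \ref{thm:main}. \qed

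\begin{thebibliography}{99}

\bibitem{A} N. Andersen, \emph{Periods of the $j$-function along infinite geodesics and mock modular forms}, Bull. Lond. Math. Soc. \textbf{47} (2015); arXiv:1410.7337.

\bibitem{AD} N. Andersen and W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory \textbf{14} (2020).

\bibitem{BM} E. M. Baruch and Z. Mao, \emph{A generalized Kohnen--Zagier formula for Maass forms}, J. Lond. Math. Soc. \textbf{82} (2010).

\bibitem{BFI} J. H. Bruinier, J. Funke, and \"O. Imamo\=glu, \emph{Regularized theta liftings and periods of modular functions}, J. Reine Angew. Math. \textbf{703} (2015).

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982).

\bibitem{DFI} W. Duke, J. B. Friedlander, and H. Iwaniec, \emph{Weyl sums for quadratic roots}, Int. Math. Res. Not. (2012).

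\bibitem{DIT} W. Duke, \"O. Imamo\=glu, and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011).

\bibitem{DIT2} W. Duke, \"O. Imamo\=glu, and \'A. T\'oth, \emph{Geometric invariants for real quadratic fields}, Ann. of Math. \textbf{184} (2016).

\bibitem{Ha} A. J. Harper, \emph{Moments of random multiplicative functions, I: low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020).

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995).

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985).

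\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981).

\bibitem{Li1} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).

\bibitem{Li2} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. \textbf{237} (2024).

\bibitem{Mas} R. Masri, \emph{The asymptotic distribution of traces of cycle integrals of the $j$-function}, Duke Math. J. \textbf{161} (2012).

\bibitem{Mat} T. Matsusaka, \emph{Distribution of Kaneko's val function}, arXiv:2609.00560.

\bibitem{So} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. \textbf{152} (2000).

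\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem{Z} D. Zagier, \emph{Traces of singular moduli}, in Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002.

\end{thebibliography}

\end{document}
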